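\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Rn{\mathbb{R}^n}
\def\E{\mathcal{E}}
\def\tr{\operatorname{tr}}
\def\Var{\operatorname{Var}}
\def\diag{\operatorname{diag}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Entropic uncertainty for correlated quadratures]
{Entropic uncertainty relations for correlated quadratures and the Hertz--Jabbour--Cerf conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hertz, Jabbour and Cerf conjectured that the entropic uncertainty relation for position and momentum remains true after one subtracts the Gaussian mutual information determined by the covariance matrix. We settle this conjecture in the negative and find two sharp replacements. For one mode, we compute the least possible sum of the two entropies at every covariance matrix. The formula shows that the conjecture fails, already for pure states, at every covariance matrix where it is not an immediate consequence of known results. For any number of modes, we prove that the conjectured inequality becomes true when the Gaussian mutual information is replaced by the mutual information of the convolution square of the Wigner function. Equality then holds exactly for the pure Gaussian states. No higher convolution power can be used.
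\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\rho$ be a state on $L^2(\Rn)$, and let $h(x)$ and $h(p)$ be the differential entropies of its position and momentum distributions. Throughout, $\hbar=1$ and all states have finite energy. The entropic uncertainty principle was conjectured by Hirschman \cite{Hir} and proved by Beckner \cite{Bec} and by Bia{\l}ynicki-Birula and Mycielski \cite{BM}. It passes from pure to mixed states by concavity.

\smallskip
\noindent{\bf Theorem A.} Every state on $L^2(\Rn)$ satisfies
\begin{equation}\label{eq:BBM}
h(x)+h(p)\ge n\log(\pi e).
\end{equation}

This inequality implies Heisenberg's inequality, and it is a basic tool in continuous-variable quantum information; see \cite{CBTW,HC}. However, it does not detect correlations between $x$ and $p$. The Robertson--Schr\"odinger inequality is saturated by all pure Gaussian states, whereas \eqref{eq:BBM} is saturated only by the uncorrelated ones. To remove this defect, write the covariance matrix of $\rho$ in blocks and set
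\[
\gamma=\begin{pmatrix}\gamma_{xx}&\gamma_{xp}\\ \gamma_{xp}^T&\gamma_{pp}\end{pmatrix},
\qquad
I_G(\gamma):=\frac12\log\frac{\det\gamma_{xx}\,\det\gamma_{pp}}{\det\gamma}.
\]
Thus $I_G(\gamma)$ is the mutual information between the two halves of a Gaussian vector with covariance $\gamma$. It is positive unless $\gamma_{xp}=0$. In 2017, Hertz, Jabbour and Cerf \cite{HJC} proposed the following.

\smallskip
\noindent{\bf Conjecture B.} Every state on $L^2(\Rn)$ satisfies
\begin{equation}\label{eq:HJC}
h(x)+h(p)-I_G(\gamma)\ge n\log(\pi e).
\end{equation}

They observed that \eqref{eq:HJC} is an equality for all pure Gaussian states and that it implies the Robertson--Schr\"odinger inequality. They supported it with a conditional variational argument and with extensive numerical tests; see also the survey \cite{HC}.

For $n=1$, the conjecture is immediate in two cases. If $\gamma_{xp}=0$, it is Theorem A. If $\det\gamma=1/4$, the state is a pure Gaussian. Our first result shows that it is false at every other covariance matrix, and identifies the correct bound. Define
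\[
\E(\gamma):=\inf\big\{h(x)+h(p):\ \rho\text{ has covariance matrix }\gamma\big\}-n\log(\pi e),
\]
so that Conjecture B asserts $\E(\gamma)\ge I_G(\gamma)$.

\begin{theorem}\label{thm:main}
Let $n=1$, let $\gamma$ be a positive definite matrix with $\det\gamma\ge1/4$, and put $b:=\sqrt{\gamma_{xx}\gamma_{pp}}-|\gamma_{xp}|$. Then
\begin{equation}\label{eq:main}
\E(\gamma)=
\begin{cases}
\log\big(b+\frac1{4b}\big), & b<\frac12,\\[2pt]
0, & b\ge\frac12.
\end{cases}
\end{equation}
The infimum does not change if it is taken over pure states only. Moreover,
\begin{equation}\label{eq:strict}
\E(\gamma)<I_G(\gamma)\quad\text{whenever}\quad \gamma_{xp}\ne0\ \text{ and }\ \det\gamma>\tfrac14.
\end{equation}
\end{theorem}

A single counterexample is easy to check. Take the equal mixture of the coherent states centered at $(4,4)$ and $(-4,-4)$. Each marginal is a mixture of two Gaussians of variance $1/2$, so $h(x)+h(p)\le\log(\pi e)+\log4$. On the other hand, $\gamma_{xx}=\gamma_{pp}=33/2$ and $\gamma_{xp}=16$, whence $I_G(\gamma)=\frac12\log\frac{1089}{65}>\log4$.

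The conjecture also fails on an open set of covariance matrices for any number of modes.

\begin{theorem}\label{thm:modes}
Let $n\ge1$, and assume that $\gamma-\frac12\diag(A,A^{-1})$ is positive definite for some positive definite $n\times n$ matrix $A$. Then $\E(\gamma)=0$, also when the infimum is taken over pure states only. Hence \eqref{eq:HJC} fails at every such $\gamma$ with $\gamma_{xp}\ne0$.
\end{theorem}

Nevertheless, a relation of the kind sought in \cite{HJC} exists. Let $W$ be the Wigner function of $\rho$. Although $W$ may take negative values, $W*W$ is always a probability density on $\Rn\times\Rn$; see \cite{Wer}. Its covariance matrix is $2\gamma$. Let $I_2(\rho)$ be the mutual information between the two halves of a random vector with density $W*W$. Then $I_G(\gamma)$ is the value that $I_2(\rho)$ would take if $W*W$ were Gaussian.

\begin{theorem}\label{thm:conv}
Every state on $L^2(\Rn)$ satisfies
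\begin{equation}\label{eq:conv}
h(x)+h(p)-I_2(\rho)\ge n\log(\pi e).
\end{equation}
Equality holds if and only if $\rho$ is a pure Gaussian state.
\end{theorem}

When $W\ge0$, define $I_m(\rho)$ in the same way from the $m$-fold convolution of $W$. In view of the central limit theorem, Conjecture B is the formal limit $m\to\infty$ of \eqref{eq:conv} with $I_m$ in place of $I_2$. The next result shows that this family of inequalities breaks down right after $m=2$.

\begin{theorem}\label{thm:powers}
For all $n\ge1$ and $m\ge3$ there is a state on $L^2(\Rn)$ with $W>0$ such that
$h(x)+h(p)-I_m(\rho)<n\log(\pi e)$.
\end{theorem}

We do not determine $\E(\gamma)$ for all $\gamma$ when $n\ge2$. Nor do we address the case $m=1$, which is the separate Wigner entropy conjecture of \cite{HJC,VC}.

Let us describe the proofs. The negative results come from a loss of compactness. Among states of bounded energy, a vanishing amount of mass can carry a fixed amount of covariance to infinity, but it carries no entropy. The positive results all rest on one inequality, Lemma \ref{lem:key}. To obtain it, we couple $\rho$ to a second state, measure the sum of the two positions, and apply Theorem A to the state that remains. With a Gaussian second state, this reduces the lower bound in \eqref{eq:main} to the entropic Brascamp--Lieb inequality of Carlen and Cordero-Erausquin \cite{CCE}. With a second copy of $\rho$, it gives \eqref{eq:conv}.

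Several ingredients are classical. The joint measurement goes back to Arthurs and Kelly \cite{AK}. Applying the sharp Hausdorff--Young inequality to a product of translates is Lieb's method for ambiguity functions \cite{Lieb1}. Passing to the sum and difference of two copies is the doubling argument of Lieb \cite{Lieb2}, whose entropic form is due to Geng and Nair \cite{GN}.

Section \ref{sec:pre} fixes notation and recalls the results that we quote. Section \ref{sec:two} contains the two-state inequality and its first consequences. In Section \ref{sec:escape} we construct pure states with prescribed covariance and small entropy. Theorems \ref{thm:main}--\ref{thm:powers} are proved in Section \ref{sec:proofs}, and Section \ref{sec:app} gives an application.

\section{Preliminaries}\label{sec:pre}

\subsection{States and Wigner functions}
Write $r=(x,p)$, where $x_j$ is multiplication by the $j$-th coordinate and $p_j=-i\partial_j$. A \emph{state} is a positive operator $\rho$ on $L^2(\Rn)$ with $\tr\rho=1$ and $\tr\rho(|x|^2+|p|^2)<\infty$. We identify a unit vector $\psi$ with the pure state $|\psi\rangle\langle\psi|$. The covariance matrix has entries
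\[
\gamma_{jk}=\tfrac12\langle r_jr_k+r_kr_j\rangle-\langle r_j\rangle\langle r_k\rangle .
\]
For $n=1$, the covariance matrices of states are the positive definite matrices with $\det\gamma\ge1/4$.

The Wigner function $W_\rho\in L^2(\R^{2n})$ is the function whose Fourier transform is $\chi_\rho(\zeta):=\tr\rho\,e^{i\zeta\cdot r}$. For a pure state,
\begin{equation}\label{eq:Wigner}
W_\psi(\xi,\eta)=\pi^{-n}\int_{\Rn}\psi(\xi+y)\overline{\psi(\xi-y)}\,e^{-2i\eta\cdot y}\,dy .
\end{equation}
For $w=(w',w'')\in\Rn\times\Rn$, the displacement
\[
T_w\psi(y):=e^{iw''\cdot y}\psi(y-w')
\]
adds $w$ to the mean and preserves $\gamma$. For each symplectic matrix $S$ there is a unitary operator $U$ with $U^*rU=Sr$. The state $U\rho U^*$ then has finite energy, and its Wigner function is $W_\rho\circ S^{-1}$. We refer to \cite{Fol} for these facts.

A \emph{pure Gaussian state} is a unit vector that is the exponential of a complex quadratic polynomial. Its Wigner function is a Gaussian density, and $\det\gamma=4^{-n}$. For $n=1$, every positive definite $\gamma$ with $\det\gamma=1/4$ arises from such a state. The vacuum is $g(y)=\pi^{-n/4}e^{-|y|^2/2}$, for which $\gamma=\frac12\mathrm{Id}$. The vectors $T_wg$ are the coherent states.

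We shall need the theorem of Hudson \cite{Hud} and Soto and Claverie \cite{SC}.

\begin{lemma}\label{lem:Hudson}
If $\psi\in L^2(\Rn)$ is a unit vector and $W_\psi\ge0$, then $\psi$ is a pure Gaussian state.
\end{lemma}

\subsection{Entropy}
If $X$ has a density $f$ on $\Rn$ and finite second moments, then $h(X)=h(f):=-\int f\log f$ lies in $[-\infty,\infty)$. It is at most the entropy of the Gaussian with the same covariance. Together with Theorem A, this shows that $h(x)$ and $h(p)$ are finite for every state. We write $h_\rho(x)$ and $h_\rho(p)$ when the state has to be specified.

When $h(X)$ is finite, we have the chain rule $h(X,Y)=h(X)+h(Y\mid X)$. The mutual information is $I(X:Y)=h(X)+h(Y)-h(X,Y)$ when these entropies are finite.

The following is the entropic form of the geometric Brascamp--Lieb inequality \cite{CCE}.

\begin{lemma}\label{lem:BL}
Let $u_1,\dots,u_k\in\R^2$ be unit vectors and let $c_1,\dots,c_k>0$ satisfy
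\begin{equation}\label{eq:frame}
\sum_{j=1}^kc_j\,u_ju_j^T=\mathrm{Id}.
\end{equation}
Then $h(Z)\le\sum_jc_j\,h(u_j\cdot Z)$ for every random vector $Z$ in $\R^2$ with finite entropy and finite second moments.
\end{lemma}

We also record an elementary semicontinuity property.

\begin{lemma}\label{lem:usc}
Let $f_k$ be probability densities on $\Rn$ with uniformly bounded second moments. If $f_k$ converges in $L^1$ to a Gaussian density $f$, then $\limsup_kh(f_k)\le h(f)$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$ and consider the probability density
\[
q(y):=(1-\delta)f(y)+\delta c_n(1+|y|)^{-n-1},
\]
where $c_n$ is the normalizing constant. Since relative entropy is nonnegative, $h(f_k)\le-\int f_k\log q$.

We have $|\log q(y)|\le C\log(2+|y|)$, with $C$ independent of $y$. By the moment bound, $\int_{|y|>R}f_k|\log q|\to0$ as $R\to\infty$, uniformly in $k$. Combining this with the convergence in $L^1$, we get
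\[
\limsup_{k\to\infty}h(f_k)\le-\int f\log q\le h(f)-\log(1-\delta).
\]
Now let $\delta\to0$.
\end{proof}

\section{An uncertainty relation for two states}\label{sec:two}

Let $\rho$ and $\sigma$ be states on $L^2(\Rn)$, and let $\overline\sigma$ be the state whose kernel is the complex conjugate of that of $\sigma$. On $L^2(\Rn\times\Rn)$, the observables
\[
X:=x^{(1)}+x^{(2)}\qquad\text{and}\qquad P:=p^{(1)}-p^{(2)}
\]
commute. We consider their joint distribution in the state $\rho\otimes\overline\sigma$. Complex conjugation fixes $x$ and reverses $p$, so this distribution has characteristic function $\chi_\rho\chi_\sigma$. In other words, $(X,P)$ has density $W_\rho*W_\sigma$.

\begin{lemma}\label{lem:key}
In this setting, $h(X)$, $h(P)$ and $h(X,P)$ are finite, and
\begin{align}
h_\rho(x)+h_\sigma(x)&\ge2h(X)-h(X,P)+n\log(\pi e),\label{eq:key-x}\\
h_\rho(p)+h_\sigma(p)&\ge2h(P)-h(X,P)+n\log(\pi e).\label{eq:key-p}
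\end{align}
\end{lemma}

\begin{proof}
Put $Y:=(x^{(1)}-x^{(2)})/2$. The change of variables $(x^{(1)},x^{(2)})\mapsto(X,Y)$ preserves Lebesgue measure, and in the new variables $P=-i\nabla_Y$.

Take spectral decompositions $\rho=\sum_j\lambda_j|\psi_j\rangle\langle\psi_j|$ and $\sigma=\sum_k\mu_k|\varphi_k\rangle\langle\varphi_k|$ with positive eigenvalues. Define
\begin{equation}\label{eq:Psi}
\Psi_{jk}^\xi(y):=\psi_j(\xi/2+y)\,\overline{\varphi_k(\xi/2-y)} .
\end{equation}
The density of $X$ is $f(\xi)=\sum_{j,k}\lambda_j\mu_k\|\Psi_{jk}^\xi\|_2^2$. Whenever $0<f(\xi)<\infty$, let
\begin{equation}\label{eq:cond}
\rho_\xi:=\frac1{f(\xi)}\sum_{j,k}\lambda_j\mu_k\,|\Psi_{jk}^\xi\rangle\langle\Psi_{jk}^\xi| .
\end{equation}
The position and momentum densities of $\rho_\xi$ are the conditional densities of $Y$ and of $P$ given $X=\xi$. Since $Y$ and $P$ have finite second moments, $\rho_\xi$ has finite energy for almost every such $\xi$. Moreover, the positive parts of its two entropies are integrable against $f$. Applying Theorem A to $\rho_\xi$ and integrating, we obtain
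\begin{equation}\label{eq:condBBM}
h(Y\mid X)+h(P\mid X)\ge n\log(\pi e).
\end{equation}

The variable $X$ is a sum of two independent vectors with finite entropies and finite second moments. Hence $h(X)$ is finite, and the chain rule gives
\[
h(Y\mid X)=h_\rho(x)+h_\sigma(x)-h(X),\qquad h(P\mid X)=h(X,P)-h(X).
\]
Inserting these identities into \eqref{eq:condBBM} shows that $h(X,P)>-\infty$ and proves \eqref{eq:key-x}.

To get \eqref{eq:key-p}, apply \eqref{eq:key-x} to the Fourier transforms of both states. This replaces $(X,P)$ by $(P,-X)$.
\end{proof}

Adding \eqref{eq:key-x} and \eqref{eq:key-p} yields
\begin{equation}\label{eq:sum}
\big[h_\rho(x)+h_\rho(p)-n\log(\pi e)\big]+\big[h_\sigma(x)+h_\sigma(p)-n\log(\pi e)\big]\ge2I(X:P).
\end{equation}

Next we take $\sigma$ to be the vacuum and use several directions in phase space at once.

\begin{lemma}\label{lem:frame}
Let $n=1$, and let unit vectors $u_j$ and weights $c_j>0$ satisfy \eqref{eq:frame}. Then every state satisfies
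\begin{equation}\label{eq:weighted}
\sum_jc_j\,h(u_j\cdot r)\ge\log(\pi e).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ have density $W_\rho*W_g$. Rotations of the phase plane are symplectic and leave $W_g$ invariant, and $h_g(x)=\frac12\log(\pi e)$. Thus \eqref{eq:key-x}, applied to a rotated copy of $\rho$ and to $\sigma=g$, gives
\[
h(u_j\cdot r)\ge2h(u_j\cdot Z)-h(Z)+\tfrac12\log(\pi e).
\]
Taking the trace in \eqref{eq:frame}, we see that $\sum_jc_j=2$. Therefore
\[
\sum_jc_j\,h(u_j\cdot r)\ge2\Big(\sum_jc_j\,h(u_j\cdot Z)-h(Z)\Big)+\log(\pi e),
\]
and Lemma \ref{lem:BL} finishes the proof.
\end{proof}

\begin{remark}
For three equally spaced directions, \eqref{eq:weighted} is an inequality of the type proposed by Kechrimparis and Weigert \cite{KW}. We shall use it with three directions and unequal weights.
\end{remark}

The cases of equality in Theorem A were classified by \"Ozaydin and Przebinda \cite{OP}. We include a short derivation from \eqref{eq:sum}, which covers all states of finite energy.

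\begin{lemma}\label{lem:equality}
If a unit vector $\psi$ of finite energy gives equality in \eqref{eq:BBM}, then
\begin{equation}\label{eq:realG}
\psi(y)=c\,e^{-y^TAy+\beta\cdot y},
\end{equation}
where $A$ is real and positive definite, $\beta\in\C^n$ and $c\in\C\setminus\{0\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:sum} with $\rho=\psi$ and $\sigma=g$, the vectors $X$ and $P$ are independent. Taking the Fourier transform of \eqref{eq:Psi} in $y$, we find that their joint density at $(\xi,\eta)$ is a constant multiple of
\[
e^{-|\xi|^2}\,|F(\xi-i\eta)|^2,\qquad\text{where}\quad F(w):=\int_{\Rn}\psi(y)\,e^{-|y|^2/2+w\cdot y}\,dy .
\]
The function $F$ is entire. Both marginal densities are convolutions of a probability density with a Gaussian, so they are smooth and strictly positive.

It follows that $F$ has no zeros, so $F=e^L$ with $L$ entire. It also follows that $\Re L(\xi-i\eta)$ is the sum of a function of $\xi$ and a function of $\eta$. Differentiating in $\xi_j$ and $\eta_k$, we obtain $\Im\,\partial_j\partial_kL=0$. Hence each $\partial_j\partial_kL$ is a real constant, and $L$ is a quadratic polynomial with real Hessian $B$.

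The function $\eta\mapsto F(-i\eta)$ is the Fourier transform of $\psi e^{-|y|^2/2}\in L^2$, so $B$ is positive definite. Fourier inversion now gives \eqref{eq:realG} with a real symmetric matrix $A$. Finally, $A$ is positive definite because $\psi\in L^2$.
\end{proof}

\section{Escape of covariance to infinity}\label{sec:escape}

The next lemma shows that the covariance matrix of a Gaussian can be increased at an arbitrarily small cost in entropy, without leaving the class of pure states.

\begin{lemma}\label{lem:escape}
Let $\varphi$ be a pure Gaussian state on $\Rn$ with mean zero and covariance matrix $\gamma_0$. Let $\gamma$ be a symmetric matrix such that $\gamma-\gamma_0$ is positive definite. Then there are unit vectors $\psi_k\in C_c^\infty(\Rn)$, each with covariance matrix exactly $\gamma$, such that $\psi_k\to\varphi$ in $L^2$ and
\begin{equation}\label{eq:escape}
\limsup_{k\to\infty}\big[h_{\psi_k}(x)+h_{\psi_k}(p)\big]\le h_\varphi(x)+h_\varphi(p).
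\end{equation}
\end{lemma}

\begin{proof}
The function $\varphi$ is even. Multiplying it by even cutoffs and normalizing, we obtain even unit vectors $\varphi_k\in C_c^\infty(\Rn)$ that converge to $\varphi$ in $L^2$. They have mean zero, and their covariance matrices $\gamma_k$ converge to $\gamma_0$. Fix $k$ so large that $D:=\gamma-\gamma_k$ is positive definite.

For any orthonormal basis $e_1,\dots,e_{2n}$ of $\R^{2n}$, the vectors $w_j:=D^{1/2}e_j$ satisfy
\[
\sum_{j=1}^{2n}w_jw_j^T=D .
\]
Let $w_j'\in\Rn$ be the position component of $w_j$. We choose the basis so that the $4n+1$ points $0,\pm w_1',\dots,\pm w_{2n}'$ are distinct. Almost every basis has this property, since it only requires the vectors $e_j$ and $e_i\pm e_j$, $i\ne j$, to avoid a fixed proper subspace.

Given $\varepsilon\in(0,1/k)$, put $R:=\sqrt{2n/\varepsilon}$ and
\[
\psi_k:=\sqrt{1-\varepsilon}\,\varphi_k+\sqrt{\frac{\varepsilon}{4n}}\,\sum_{j=1}^{2n}\big(T_{Rw_j}\varphi_k+T_{-Rw_j}\varphi_k\big).
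\]
We take $\varepsilon$ so small that the $4n+1$ summands have disjoint supports. The operators $x_j$ and $p_j$ do not enlarge supports, so no cross terms occur in the norm or in the first and second moments. Thus $\psi_k$ is a unit vector with mean zero, and its covariance matrix is
\[
\gamma_k+\frac{\varepsilon}{4n}\cdot2R^2\sum_{j=1}^{2n}w_jw_j^T=\gamma_k+D=\gamma .
\]

In addition, $\|\psi_k-\varphi_k\|_2^2\le2\varepsilon$, whence $\psi_k\to\varphi$ in $L^2$. By the Cauchy--Schwarz inequality and Plancherel's theorem, the position and momentum densities of $\psi_k$ converge in $L^1$ to those of $\varphi$. Their second moments do not depend on $k$. Hence \eqref{eq:escape} follows from Lemma \ref{lem:usc}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[\textbf{Proof of Theorem $\ref{thm:main}$.}]
Put $a:=\sqrt{\gamma_{xx}\gamma_{pp}}+|\gamma_{xp}|$. Then $a\ge b>0$, $ab=\det\gamma$, and
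\begin{equation}\label{eq:IG}
I_G(\gamma)=\log\frac{a+b}{2\sqrt{ab}} .
\end{equation}
The dilations $(x,p)\mapsto(\lambda x,p/\lambda)$ and complex conjugation preserve $a$, $b$, $h(x)+h(p)$ and purity. We may therefore assume that $\gamma_{xx}=\gamma_{pp}$ and $\gamma_{xp}\ge0$. The observables
\[
u:=\frac{x+p}{\sqrt2}\qquad\text{and}\qquad v:=\frac{p-x}{\sqrt2}
\]
form a canonical pair, and their covariance matrix is $\diag(a,b)$.

\emph{Lower bound.} For $b\ge1/2$, this is Theorem A. Assume that $b<1/2$, and set
\[
t:=\sqrt{2b}<1,\qquad U:=tu,\qquad V:=v/t .
\]
The pair $(U,V)$ is again canonical, and $\Var V=1/2$. Hence
\begin{equation}\label{eq:hV}
h(V)\le\tfrac12\log(\pi e).
\end{equation}
Define $\ell>0$ and $\theta\in(0,\pi/4)$ by
\[
\ell^2=\frac{t^2+t^{-2}}2=b+\frac1{4b},\qquad\tan\theta=t^2 .
\]
Then
\[
x=\ell\,(U\cos\theta-V\sin\theta),\qquad p=\ell\,(U\cos\theta+V\sin\theta).
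\]

Let $c:=1/(2\cos^2\theta)$, which lies in $(0,1)$. The unit vectors
\[
(\cos\theta,-\sin\theta),\qquad(\cos\theta,\sin\theta),\qquad(0,1),
\]
with respective weights $c$, $c$ and $2-2c$, satisfy \eqref{eq:frame}. After a symplectic change of variables, Lemma \ref{lem:frame} applies to the pair $(U,V)$. It gives
\[
c\,\big[h(x)+h(p)-2\log\ell\big]+(2-2c)\,h(V)\ge\log(\pi e).
\]
Using \eqref{eq:hV} and dividing by $c$, we arrive at
\[
h(x)+h(p)\ge\log(\pi e)+\log\ell^2 ,
\]
which is the required bound.

\emph{Upper bound.} For $s>0$, let $\varphi_s$ be the centered pure Gaussian state in which $(u,v)$ has covariance matrix $\diag(\frac1{4s},s)$. In this state, $x$ and $p$ both have variance $\frac12(s+\frac1{4s})$. Therefore
\begin{equation}\label{eq:phis}
h_{\varphi_s}(x)+h_{\varphi_s}(p)=\log(\pi e)+\log\Big(s+\frac1{4s}\Big).
\end{equation}

If $ab=1/4$, then $b\le1/2$, and $\varphi_b$ has covariance $\gamma$ and attains \eqref{eq:main}.

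If $ab>1/4$, then for every $s\in(\frac1{4a},b)$ the matrix $\diag(a,b)-\diag(\frac1{4s},s)$ is positive definite. By Lemma \ref{lem:escape}, the infimum of $h(x)+h(p)$ over pure states with covariance $\gamma$ is at most \eqref{eq:phis}. When $b>1/2$, we take $s=1/2$. When $b\le1/2$, we let $s$ increase to $b$. This proves \eqref{eq:main}, for pure states as well as for all states.

\emph{Comparison with the conjecture.} Assume that $\gamma_{xp}\ne0$ and $\det\gamma>1/4$, that is, $a>b$ and $a>\frac1{4b}$. If $b\ge1/2$, then $\E(\gamma)=0<I_G(\gamma)$.

If $b<1/2$, then $a>\frac1{4b}>b$. The right side of \eqref{eq:IG} is strictly increasing in $a$ on $[b,\infty)$, and at $a=\frac1{4b}$ it equals $\log(b+\frac1{4b})$. This shows \eqref{eq:strict}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem $\ref{thm:modes}$.}]
Let $\varphi(y)$ be the normalized multiple of $e^{-y^TA^{-1}y/2}$. Its covariance matrix is $\frac12\diag(A,A^{-1})$, and it gives equality in \eqref{eq:BBM}. By Lemma \ref{lem:escape} we have $\E(\gamma)\le0$, even over pure states. The reverse inequality is Theorem A.
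\end{proof}

\begin{proof}[\textbf{Proof of Theorem $\ref{thm:conv}$.}]
Inequality \eqref{eq:conv} is \eqref{eq:sum} with $\sigma=\rho$.

If $\rho$ is a pure Gaussian state, then $W*W$ is Gaussian with covariance $2\gamma$, and so $I_2(\rho)=I_G(\gamma)$. Since $\det\gamma=4^{-n}$,
\[
h(x)+h(p)-I_2(\rho)=n\log(2\pi e)+\tfrac12\log\det\gamma=n\log(\pi e).
\]

Conversely, suppose that equality holds in \eqref{eq:conv}. Then it holds in \eqref{eq:condBBM}, with $\sigma=\rho$ and $\varphi_k=\psi_k$. Hence, for almost every $\xi$ with $f(\xi)>0$, the state $\rho_\xi$ in \eqref{eq:cond} gives equality in \eqref{eq:BBM}.

Fix such a $\xi$. Theorem A applies to each nonzero $\Psi_{jk}^\xi$ after normalization, and entropy is strictly concave. It follows that all these normalized vectors give equality in \eqref{eq:BBM}, and that they have the same position density and the same momentum density. By Lemma \ref{lem:equality}, they are of the form \eqref{eq:realG}. For such a function, the position density determines $A$ and $\Re\beta$, and the momentum density determines $\Im\beta$. Consequently, for almost every $\xi\in\Rn$,
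\begin{equation}\label{eq:common}
\text{all the $\Psi_{jk}^\xi$ are multiples of a single function of the form \eqref{eq:realG}.}
\end{equation}
When $f(\xi)=0$, this holds trivially.

We first show that $\rho$ is pure. Since $\int\|\Psi_{11}^\xi\|_2^2\,d\xi=1$, there is a $\xi$ that satisfies \eqref{eq:common} and has $\Psi_{11}^\xi\ne0$. Then $\Psi_{11}^\xi$ vanishes only on a null set, and hence so does $\psi_1$. For each $j$, the quotient
\[
\frac{\Psi_{j1}^\xi(y)}{\Psi_{11}^\xi(y)}=\frac{\psi_j(\xi/2+y)}{\psi_1(\xi/2+y)}
\]
is constant. The eigenvectors $\psi_j$ are orthonormal, so there is only one of them. We call it $\psi$.

By \eqref{eq:common}, for almost every $z\in\Rn$ we now have
\[
\psi(z+y)\overline{\psi(z-y)}=c\,e^{-y^TAy+\beta\cdot y}\qquad\text{for a.e. }y,
\]
where $c\ne0$, $\beta$ and the real positive definite matrix $A$ depend on $z$. The left side is conjugated when $y$ is replaced by $-y$, so $\beta$ is purely imaginary. Averaging over small balls $|y|<\delta$, we see that $c=|\psi(z)|^2$ whenever $z$ is also an $L^2$ Lebesgue point of $\psi$.

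In view of \eqref{eq:Wigner}, $W_\psi(z,\cdot)$ is thus a nonnegative multiple of a Gaussian density for almost every $z$. Since $W_\psi$ is continuous, $W_\psi\ge0$. By Lemma \ref{lem:Hudson}, $\psi$ is a pure Gaussian state.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem $\ref{thm:powers}$.}]
Tensoring with the vacuum adds $\log(\pi e)$ per mode to $h(x)+h(p)$ and does not change $I_m$. It therefore suffices to treat $n=1$.

Let $H(s):=-s\log s-(1-s)\log(1-s)$. For $\varepsilon\in(0,1)$ and $w=(R,R)$, consider
\[
\rho:=(1-\varepsilon)\,|g\rangle\langle g|+\varepsilon\,|T_wg\rangle\langle T_wg| .
\]
Its Wigner function is positive. Each of its marginals is a mixture of two Gaussians of variance $1/2$, so
\begin{equation}\label{eq:mix}
h(x)+h(p)\le\log(\pi e)+2H(\varepsilon).
\end{equation}

The $m$-fold convolution of $W$ is the density of
\[
(X,P)=K\,(R,R)+\sqrt{m/2}\,(N_1,N_2),
\]
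where $K$ is binomial with parameters $(m,\varepsilon)$, the $N_i$ are standard normal, and all three variables are independent. As $R\to\infty$, the indicators of $\{X>R/2\}$ and $\{P>R/2\}$ both converge in probability to the indicator of $\{K\ge1\}$. By the data processing inequality,
\[
\liminf_{R\to\infty}I_m(\rho)\ge H\big(1-(1-\varepsilon)^m\big).
\]
As $\varepsilon\to0$, the ratio of the right side to $H(\varepsilon)$ tends to $m>2$. Choosing first $\varepsilon$ small and then $R$ large, we get $I_m(\rho)>2H(\varepsilon)$. Together with \eqref{eq:mix}, this completes the proof.
\end{proof}

\section{An application}\label{sec:app}

For $n=1$, consider the family of inequalities
\begin{equation}\label{eq:family}
h(x)+h(p)\ge\log\big(2\pi e\sqrt{\gamma_{xx}\gamma_{pp}}\big)-\frac\tau2\log(4\det\gamma),\qquad\tau\in\R .
\end{equation}
Each of them is an equality for all pure Gaussian states, and they become weaker as $\tau$ grows. Conjecture B is the case $\tau=1$. Theorem \ref{thm:main} locates the exact threshold.

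\begin{corollary}\label{cor:tau}
Inequality \eqref{eq:family} holds for all states if and only if $\tau\ge2$. If $\tau<2$, it fails for pure states, even after any fixed constant is subtracted from the right side.
\end{corollary}

\begin{proof}
With $a$ and $b$ as in the proof of Theorem \ref{thm:main}, the validity of \eqref{eq:family} at the covariance matrix $\gamma$ is equivalent to
\begin{equation}\label{eq:tau}
\E(\gamma)\ge\log(a+b)-\frac\tau2\log(4ab).
\end{equation}

For $\tau=2$, the right side equals $\log(\frac1{4a}+\frac1{4b})$. This is at most $\log(b+\frac1{4b})$ because $4ab\ge1$, and it is at most $0$ when $a\ge b\ge1/2$. Hence \eqref{eq:tau} follows from \eqref{eq:main} for $\tau=2$, and therefore for all $\tau\ge2$.

If $\tau<2$, take $b=1/2$ and let $a\to\infty$. The left side of \eqref{eq:tau} is $0$, also over pure states, while the right side tends to infinity.
\end{proof}

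\begin{remark}
The case $\tau=2$ can also be deduced from Stam's inequality \cite{Sta}, applied to the canonical pairs $(x,p-\lambda x)$ and $(p,\lambda p-x)$. The new content of Corollary \ref{cor:tau} is that this exponent cannot be lowered.
\end{remark}

\end{document}
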